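\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aff}{{\mathsf{Aff}(2)}}
\newcommand{\Dev}{{\mathsf{Dev}_c}}
\newcommand{\Def}{{\mathfrak{D}_c(T^2)}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\SLtz}{{\mathsf{SL}(2,\Z)}}
\newcommand{\vp}{{\mathsf p}}
\newcommand{\vq}{{\mathsf q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Why is the deformation space a plane?]
{Why is the deformation space of complete affine structures
on the 2-torus a plane?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubes of the periods of a complete affine two-torus are ratios of
areas, determined by five points of one holonomy orbit. This gives a
short proof of the theorem of Baues and Goldman that the periods map the
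deformation space homeomorphically onto $\R^2$, making the action of the
mapping class group linear. Apart from the fact that homotopic
diffeomorphisms of the torus are isotopic, the proof uses only linear
algebra and calculus in the plane.
\end{abstract}

\maketitle

\section{Introduction}

The modulus of a marked elliptic curve can be read off from three points.
If $D$ is a uniformizing coordinate on the universal cover and $e_1,e_2$
generate the deck group, then the ratio of the periods is
\[
\tau=\frac{D(e_2)-D(0)}{D(e_1)-D(0)} .
\]
In particular $\tau$ visibly depends continuously on $D$.

There is a similar formula for \emph{complete affine structures} on $T^2$,
that is, for presentations of $T^2$ as a quotient of the plane by a group
of affine transformations. Baues and Goldman \cite{BG} attach to such a
structure a canonical parallel $1$-form. Their main result
\cite[Theorem~5.2]{BG} says that its two periods $k_1,k_2$ define a
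homeomorphism of the deformation space onto $\R^2$. We show that if $D$ is
any developing map of the structure, then
\begin{equation}\label{eq:intro}
k_i^3=\frac{\det(w_i,u_i)}{\det(u_1,u_2)},
\qquad\text{where}\quad
\begin{aligned}
u_i&=\tfrac12\big(D(e_i)-D(-e_i)\big),\\
w_i&=D(e_i)+D(-e_i)-2D(0).
\end{aligned}
\end{equation}
The denominator never vanishes. So five points take the place of three,
and continuity is again visible.

The complete affine tori were found by Kuiper \cite{Kuiper}; see
Nagano--Yagi \cite{NY} for the incomplete ones and Baues \cite{BauesS} for
a survey. That the deformation space is a plane was first proved by Baues
\cite{BauesG}, who also treated tori of higher dimension \cite{BauesV}.
More recently Goldman \cite{Goldman} used commutative nilpotent algebras
to identify it with the cone over a twisted cubic curve, and Li, Liu and
Xu \cite{LLX} recovered the germ of this cone at its vertex from an
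elliptic deformation theory.

The proof in \cite{BG} starts from the unipotence of the holonomy
\cite{FGH}, its Mal'cev extension and Kuiper's classification. It then
determines a normalizer in order to decide which lattices give the same
structure, and finally compares the quotient topology with the topology of
a slice. We assume none of these results. The classification comes from
the Jordan form of a single holonomy element and the fact that an affine
map is determined by three noncollinear points. The normalizer is not
needed, and \eqref{eq:intro} replaces the comparison of topologies.

The period class and the model developing maps $\Psi_k$ below are due to
Baues and Goldman \cite{BG}. Lemma~\ref{lem:kuiper} is Kuiper's result.
Normalizing one element and then exploiting commutativity, as we do to
prove it, is a familiar device; see for instance Sulman \cite{Sulman}.
Describing a structure by finitely many points of an orbit is in the
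spirit of the polygon gluings of \cite{BauesG}. We have not found
\eqref{eq:intro} in the literature.

\section{Generalities on affine tori}

Let $T^2=\R^2/\Z^2$, with basepoint $x_0$ the image of $0$. Write $e_1,e_2$
for the standard basis, $T_u$ for translation by $u$, and $\Aff$ for the
group of orientation-preserving affine automorphisms of $\R^2$.

\subsection*{The deformation space}
A marked complete affine structure on $T^2$ is given by a \emph{developing
map}: an orientation-preserving diffeomorphism $D\colon\R^2\to\R^2$ such
that $DT_mD^{-1}$ is affine for every $m\in\Z^2$. These affine maps form
the \emph{holonomy group}. Let $\Dev$ be the space of such $D$, with the
topology of $C^\infty$-convergence on compact sets.

Let $\GG$ be the group of diffeomorphisms $\phi$ of $\R^2$ satisfying
\[
\phi(0)=0,\qquad \phi(v+m)=\phi(v)+m\quad(v\in\R^2,\ m\in\Z^2).
\]
Note that \emph{every $\phi\in\GG$ fixes $\Z^2$ pointwise}. The elements
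of $\GG$ are the lifts of the diffeomorphisms of $(T^2,x_0)$ which act
trivially on $\pi_1$; in particular they preserve orientation. We quote
one classical fact, which is also used in \cite{BG}: a diffeomorphism of
$T^2$ acting trivially on $\pi_1$ is smoothly isotopic to the identity
(see \cite{EE}, or \cite[\S1.4 and Theorem~2.5]{FM}). If it fixes $x_0$,
composing the isotopy with translations keeps $x_0$ fixed throughout.
Thus $\GG$ is the identity component of the diffeomorphism group of
$(T^2,x_0)$, and the \emph{deformation space} of \cite{BG} is
\[
\Def=\Aff\backslash\Dev/\GG
\]
with the quotient topology. Both groups act by composition.

\subsection*{The period class}
A structure is \emph{Euclidean} if its holonomy consists of translations,
and \emph{non-Riemannian} otherwise. Let $\nabla$ be its flat connection.
A tensor field is \emph{parallel}, respectively \emph{polynomial}, if its
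coefficients in affine coordinates are constant, respectively polynomial.

For a non-Riemannian structure, follow \cite[Lemma~4.1]{BG} and take the
parallel area form $\omega$ of total area $1$, together with a polynomial
vector field $\xi$ on $T^2$ such that
\begin{equation}\label{eq:normalize}
\zeta:=\nabla_\xi\xi\ \text{ is parallel},\qquad \omega(\zeta,\xi)=1 .
\end{equation}
The \emph{canonical $1$-form} is $\eta=\iota_\zeta\omega$. The \emph{period
class} $\vp(D)\in\R^2$ is the pair of integrals of $\eta$ over the loops
$e_1,e_2$. For a Euclidean structure put $\vp(D)=0$.

Lemma~\ref{lem:period} will show that $\omega$ and $\xi$ exist and that
$\omega,\zeta,\eta$ are unique. Granting this, $\vp(D)$ depends only on the
class $[D]\in\Def$. Indeed, $\Aff$ does not change the structure, while an
element of $\GG$ induces an orientation-preserving affine diffeomorphism
between the two structures which is the identity on homology.

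\section{Complete affine structures on $T^2$}

\subsection*{Quadratic developing maps}
Regard $k=(k_1,k_2)\in\R^2$ as the linear form $k(x,y)=k_1x+k_2y$, and let
$k^\perp$ be the vector $(k_2,-k_1)$. It is characterized by
\begin{equation}\label{eq:perp}
\det(k^\perp,v)=k(v)\qquad(v\in\R^2),
\end{equation}
and in particular $k(k^\perp)=0$. Put
\[
\Psi_k(v)=v+\tfrac12\,k(v)^2\,k^\perp .
\]
Then $k\circ\Psi_k=k$, so $\Psi_{-k}$ is inverse to $\Psi_k$. The
differential of $\Psi_k$ at any point is a shear fixing $k^\perp$, and has
determinant $1$. Expanding the square gives
\begin{equation}\label{eq:hol}
\Psi_kT_u\Psi_k^{-1}(v)=v+k(u)k(v)\,k^\perp+\Psi_k(u),
\end{equation}
which is affine in $v$. Hence $\Psi_k\in\Dev$, and this structure is
Euclidean exactly when $k=0$. Furthermore
\[
G_k=\{\Psi_kT_u\Psi_k^{-1}\mid u\in\R^2\}
\]
is an abelian group of affine maps, acting transitively on the plane.
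The group $G_0$ consists of the translations, and $G_{(0,1)}$ consists of
the maps $(x,y)\mapsto(x+ty+s,\;y+t)$ with $s,t\in\R$.

If $R$ is an invertible linear map, then \eqref{eq:perp} gives
$R^{-1}l^\perp=(\det R)^{-1}(l\circ R)^\perp$ for every linear form $l$.
Therefore, taking the real cube root,
\begin{equation}\label{eq:conj}
R^{-1}\Psi_lR=\Psi_k,\qquad\text{where } k=(\det R)^{-1/3}\;l\circ R .
\end{equation}

\subsection*{Normal forms}
We twice use the fact that no discrete subgroup of $\R$ is isomorphic
to~$\Z^2$.

\begin{lemma}\label{lem:kuiper}
Let $\Gamma\cong\Z^2$ be a group of affine maps acting freely on $\R^2$,
with discrete orbits. Then $c^{-1}\Gamma c\subset G_l$ for some invertible
affine map $c$ and some~$l$.
\end{lemma}

\begin{proof}
If $\Gamma$ consists of translations, take $l=0$. Otherwise let
$\gamma\in\Gamma$ have linear part $L\ne I$. As $\gamma$ has no fixed
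point, $1$ is an eigenvalue of $L$. Let $\lambda$ be the other one.

Suppose $\lambda\ne1$. In suitable affine coordinates
$\gamma(x,y)=(x+s,\lambda y)$ with $s\neq0$. A line invariant under
$\gamma$ must be horizontal or vertical, so $y=0$ is the only one. Being
abelian, $\Gamma$ preserves this line. An affine map of a line without
fixed points is a translation, so $\Gamma$ embeds as a discrete subgroup
of $\R$. This is impossible.

Thus $\lambda=1$, and in a Jordan basis $\gamma(x,y)=(x+y+s,\;y+t)$. Here
$t\ne0$, since otherwise $(0,-s)$ would be fixed. After dividing both
coordinates by $t$ we may assume $t=1$, so that $\gamma\in G_{(0,1)}$.
Given $\beta\in\Gamma$, choose $g\in G_{(0,1)}$ with $g(0)=\beta(0)$. Both
$g$ and $\beta$ commute with $\gamma$, so they agree at
\[
0,\qquad \gamma(0)=(s,1),\qquad \gamma^2(0)=(2s+1,2).
\]
These points are not collinear. Hence $\beta=g\in G_{(0,1)}$.
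\end{proof}

\begin{proposition}\label{prop:normal}
Every $D\in\Dev$ can be written as $D=g\,\Psi_k\,\phi$ with $g\in\Aff$,
$k\in\R^2$ and $\phi\in\GG$.
\end{proposition}

\begin{proof}
The holonomy group is conjugate by $D$ to the integer translations, so
Lemma~\ref{lem:kuiper} applies and provides $c$ and $l$. Multiplying $c$
on the right by an element of $G_l$, we arrange that $c(0)=D(0)$. The
diffeomorphism $E=\Psi_l^{-1}c^{-1}D$ then fixes $0$ and conjugates each
$T_m$ to a translation. That is,
\[
E(v+m)=E(v)+Rm\qquad(m\in\Z^2)
\]
for a linear map $R$. Since $R=E$ on $\Z^2$, the group $R(\Z^2)$ is
discrete and isomorphic to $\Z^2$. It therefore lies in no line, and $R$ is
invertible. Now $\phi=R^{-1}E$ belongs to $\GG$, and by \eqref{eq:conj}
\[
D=c\,\Psi_l\,R\,\phi=(cR)\,\Psi_k\,\phi .
\]
The affine map $g=cR$ preserves orientation because $D$, $\Psi_k$ and
$\phi$ do.
\end{proof}

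\subsection*{The canonical form}

\begin{lemma}\label{lem:period}
Every complete structure has a well-defined period class, and
$\vp(g\Psi_k\phi)=k$ for all $g\in\Aff$, $k\in\R^2$ and $\phi\in\GG$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:normal} and the naturality of the definition, it
suffices to treat $D=\Psi_k$. The case $k=0$ is Euclidean, so let $k\ne0$.
We work in the standard coordinates of $\R^2/\Z^2$.

Since $d\Psi_k$ has determinant $1$ and fixes $k^\perp$, the form
$dx\wedge dy$ and the vector field $k^\perp$ are parallel. Any parallel
area form is a constant multiple of $dx\wedge dy$, so $\omega=dx\wedge dy$.
Since $\Psi_k$ and its inverse are polynomial, a vector field is polynomial
in the affine coordinates if and only if it is polynomial in $x,y$. A
periodic polynomial is constant, so the polynomial vector fields on $T^2$
are exactly the constant fields $\xi\in\R^2$.

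An integral curve of $\xi$ develops to $t\mapsto\Psi_k(v+t\xi)$, which has
acceleration $k(\xi)^2k^\perp$. Hence
\[
\nabla_\xi\xi=k(\xi)^2k^\perp,\qquad \omega(\nabla_\xi\xi,\xi)=k(\xi)^3 .
\]
So \eqref{eq:normalize} says precisely that $k(\xi)=1$. Such $\xi$ exist,
and each gives $\zeta=k^\perp$ and $\eta=k_1\,dx+k_2\,dy$. The periods of
this form are $k_1,k_2$.
\end{proof}

\section{Periods as ratios of areas}

For $D\in\Dev$ and $m\in\Z^2$, form the central differences
\[
u(m)=\tfrac12\big(D(m)-D(-m)\big),\qquad w(m)=D(m)+D(-m)-2D(0).
\]

\begin{lemma}\label{lem:five}
Let $k=\vp(D)$. Then $\det\big(u(e_1),u(e_2)\big)>0$, and for all
$m\in\Z^2$
\begin{equation}\label{eq:five}
k(m)^3=\frac{\det\big(w(m),u(m)\big)}{\det\big(u(e_1),u(e_2)\big)} .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:normal} and Lemma~\ref{lem:period},
$D=g\Psi_k\phi$. Let $A$ be the linear part of $g$. Since $\phi$ fixes
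$\Z^2$ pointwise,
\[
D(m)=D(0)+Am+\tfrac12\,k(m)^2Ak^\perp .
\]
Thus $u(m)=Am$ and $w(m)=k(m)^2Ak^\perp$. The denominator is $\det A>0$,
and by \eqref{eq:perp} the numerator is $k(m)^3\det A$.
\end{proof}

Geometrically, the numerator is twice the signed area of the triangle with
vertices $D(0),D(-m),D(m)$, and the denominator is the area of a
fundamental domain for the holonomy group.

\begin{thm}[Baues--Goldman]\label{thm:main}
The period class defines a homeomorphism
\[
\Def\xrightarrow{\ \vp\ }\R^2 ,
\]
whose inverse is $\vq(k)=[\Psi_k]$.
\end{thm}

\begin{proof}
\emph{$\vp$ is bijective:} Proposition~\ref{prop:normal} says that $\vq$ is
onto, and Lemma~\ref{lem:period} says that $\vp\circ\vq$ is the identity.

\medskip\noindent
\emph{$\vq$ is continuous:} $\Psi_k$ is a polynomial map of degree at most
two whose coefficients are polynomials in $k$.

\medskip\noindent
\emph{$\vp$ is continuous:} Taking $m=e_1,e_2$ in \eqref{eq:five} gives
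\eqref{eq:intro}. The real cube root is continuous, so $\vp(D)$ is a
continuous function of the five points $D(0)$, $D(\pm e_1)$, $D(\pm e_2)$.
Hence $\vp$ is continuous on $\Dev$, and therefore on its quotient $\Def$.
\end{proof}

\subsection*{Remark}
The last step is approached in \cite{BG} through the fact that the slice
$\{\Psi_k\}$ is closed in $\Dev$. In general a closed slice need not be
homeomorphic to the quotient: consider $\{xy=1\}\cup\{(0,0)\}$ in the plane
modulo vertical translations. What is needed is a continuous invariant
retraction onto the slice, and \eqref{eq:five} supplies one.

\subsection*{The moduli space}
The mapping class group $\SLtz$ acts on $\Def$ by $[D]\mapsto[D\circ B]$.
For $B\in\SLtz$, equation \eqref{eq:conj} reads
$\Psi_k\circ B=B\circ\Psi_{k\circ B}$. Consequently
\[
\vp(D\circ B)=B^{t}\,\vp(D).
\]
Since $(k\circ B^{-1})^\perp=Bk^\perp$, the associated left action becomes
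the standard linear action in the coordinate $k^\perp$. The moduli space of
oriented complete affine two-tori is therefore $\R^2/\SLtz$.

\subsection*{Differentiable families}
Theorem~\ref{thm:main} makes $\Def$ a smooth manifold diffeomorphic to
$\R^2$. Baues and Goldman observed that a smooth family of structures need
not give a smooth map to this manifold. For example, the developing maps
$(x,y)\mapsto(x+\frac12sy^2,\,y)$ have period class $(0,s^{1/3})$.

Formula \eqref{eq:five} locates this failure. Let $D_s\in\Dev$ be any
family which is jointly smooth in the parameter $s$ and the point, and let
$k_s=\vp(D_s)$. Then $k_s(m)^3$ is smooth in $s$ for every $m\in\Z^2$. So
the cubic form $k_s^3$, a point of the twisted cubic cone, always varies
smoothly. If $k_s\ne0$, there are two linearly independent $m\in\Z^2$ with
$k_s(m)\ne0$, and the cube root is smooth away from zero. Hence the period
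class varies smoothly except possibly where the family meets the Euclidean
structure.

\end{document}
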